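\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\ex}{ex}

\title{The Zarankiewicz Conjecture Holds for Sums of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all $2\le s\le t$, a sum of squares of bounded degree
cannot certify a bound on $\ex(n,K_{s,t})$ of smaller order than the
K\H{o}v\'ari--S\'os--Tur\'an bound $n^{2-1/s}$. Thus the Zarankiewicz
conjecture is true at every fixed level of the sum-of-squares hierarchy,
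and no flag-algebra calculation of fixed size can refute it. This is a
case of a general criterion, which gives the same conclusion for the
classical bounds on complete partite hypergraphs, graphs of large girth,
the cube, and subdivided cliques. It also shows that the Conlon--Lee
conjecture has no proof of this kind.
\end{abstract}

\section{AI Declaration Statement}
This paper, including its proofs, was written by Claude, an AI system.
It has not been checked by a human reader or by a proof assistant.

\section{Introduction}\label{sec:intro}

For a family $\cH$ of $r$-uniform hypergraphs, or $r$-graphs, let
$\ex(n,\cH)$ be the largest number of edges in an $r$-graph on $n$
vertices containing no member of $\cH$. K\H{o}v\'ari, S\'os, and
Tur\'an~\cite{KST} proved that
\begin{equation}\label{eq:KST}
 \ex(n,K_{s,t})=O(n^{2-1/s})\qquad(2\le s\le t).
\end{equation}
The Zarankiewicz conjecture says that this order is correct. It is known
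for $s\le3$ (see~\cite{FS}) and when $t$ is at least a suitable
exponential function of $s$~\cite{KRS,ARS,Bukh}. For large $s=t$, the
best lower bound is the probabilistic one, $n^{2-2/(t+1)}$ times a power
of $\log n$~\cite{BK}.

Mubayi~\cite{Mubayi} recently showed that a bipartite graph of density
$\rho$ with $N$ vertices in each class contains $K_{t,t}$ once
$N\ge C_\rho\rho^{-t}$, and Person~\cite{Person} obtained $C_\rho=128$
for $\rho\le1/2$. These results sharpen the factor in front of
$\rho^{-t}$, while random graphs reach only about $\rho^{-t/2}$. The main
question is therefore whether some more elaborate counting argument can
change the exponent. We answer it for arguments that consist of adding
up squares.

Regard an $r$-graph $G$ on $[n]$ as the vector of its edge indicators. A
\emph{certificate of degree $D$} for the bound $B$ is a finite list of
real polynomials $f_i$ of degree at most $D$ such that
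\begin{equation}\label{eq:certificate}
 B-e(G)=\sum_i f_i(G)^2\qquad\text{for every $\cH$-free $G$ on $[n]$}.
\end{equation}
Let $\ex_D(n,\cH)$ be the infimum of the bounds that have such a
certificate, so that $\ex_D(n,\cH)\ge\ex(n,\cH)$. This is the
sum-of-squares hierarchy~\cite{Lasserre}, in the form given
in~\cite{GPT}. There is no restriction on the number of squares, on
their symmetry, or on how their coefficients depend on $n$. The
Cauchy--Schwarz inequalities of the flag-algebra method~\cite{Razborov}
are sums of squares of bounded degree; see~\cite{RST}.

\begin{theorem}\label{thm:main}
There is an absolute constant $K$ such that, for all $2\le s\le t$,
$D\ge1$, and $n\ge2$,\[
 \ex_D(n,K_{s,t})\ge(2D)^{-KD^2}n^{2-1/s}.
\]
For fixed $s,t$ and fixed $D\ge s(t-1)$, we have
$\ex_D(n,K_{s,t})=\Theta(n^{2-1/s})$.
\end{theorem}

In particular, the exponent in \eqref{eq:KST} cannot be lowered even by
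certificates of degree $(\log n)^{0.49}$. The obstruction remains if the
certificate may assume that every set of $j<s$ vertices has nearly the
same number of common neighbors as in a random graph; see
Theorem~\ref{thm:functional}. In the bipartite setting of~\cite{Mubayi},
a certificate of degree $D$ can force $K_{t,t}$ at density $\rho$ only if
\begin{equation}\label{eq:bipartite}
 N>\tfrac12(c/\rho)^t,\qquad\text{where }c=(2D)^{-KD^2}.
\end{equation}

The proof uses only one property of $K_{s,t}$. We identify an $r$-graph
with its edge set, so it has no isolated vertices. A \emph{separation}
of $H$ is a partition $V(H)=A\cup C\cup B$, with $A$ and $B$ nonempty,
such that no edge meets both $A$ and $B$. For $\alpha>0$, a nonempty set
$Z$ contained in $A$ or in $B$ is \emph{$\alpha$-dense} if at least
$|Z|/\alpha$ edges of $H$ lie inside $C\cup Z$ and meet $Z$. Call $H$
\emph{$\alpha$-inseparable} if it has at least two edges and every
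separation of $H$ has an $\alpha$-dense set.

\begin{theorem}\label{thm:general}
For every $r\ge2$ there is $K=K(r)$ with the following property. If
every member of a family $\cH$ of $r$-graphs is $\alpha$-inseparable,
then
\[
 \ex_D(n,\cH)\ge(2D)^{-KD^2}n^{r-\alpha}
 \qquad(D\ge1,\ n\ge r).
\]
\end{theorem}

Let $K_t'$ be the graph obtained by subdividing each edge of $K_t$ once.
Let $I_s$ be the incidence graph between the points and the $s$-subsets
of a set of size $s+2$.

\begin{corollary}\label{cor:families}
For each fixed $D$, we have $\ex_D(n,\cH)=\Omega(n^\beta)$ in each of the
following cases.
\begin{enumerate}
\item[(a)] $\cH$ is the complete $r$-partite $r$-graph with parts of sizes
 $2\le s_1\le\dots\le s_r$, and $\beta=r-1/(s_1\cdots s_{r-1})$.
\item[(b)] $\cH=\{C_3,\dots,C_{2k}\}$ with $k\ge2$, and $\beta=1+1/k$.
\item[(c)] $\cH$ is the three-dimensional cube, and $\beta=8/5$.
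\item[(d)] $\cH=\{K_t'\}$ with $t\ge3$, and $\beta=3/2-1/(4t-6)$.
\item[(e)] $\cH=\{I_s\}$ with $s\ge3$, and $\beta=2-1/s$.
\end{enumerate}
\end{corollary}

The exponents in (a)--(d) are those of the upper bounds on $\ex(n,\cH)$
given by Erd\H{o}s~\cite{Erdos}, the Moore bound~\cite{AHL}, Erd\H{o}s
and Simonovits~\cite{ES}, and Janzer~\cite{Janzer}. Tightness in (a) is a
conjecture of Mubayi~\cite{Mubayi02}, and tightness in (b) is the girth
conjecture of Erd\H{o}s.

Case (e) obstructs a proof instead of a refutation. Conlon and
Lee~\cite{CL} conjectured that $\ex(n,H)=O(n^{2-1/s-\epsilon})$ for some
$\epsilon>0$ whenever $H$ is bipartite, is $K_{s,s}$-free, and has degrees
at most $s$ on one side. The graph $I_s$ has these properties, so the
conjecture has no certificate of bounded degree. Sudakov and
Tomon~\cite{ST} proved that $\ex(n,H)=o(n^{2-1/s})$ for all such $H$.
Hence $\ex(n,I_s)=o(\ex_D(n,I_s))$ for every fixed $D$.

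The closest earlier results known to us concern dense graphs.
Potechin~\cite{Potechin} proved sum-of-squares lower bounds for the
minimum number of triangles, and Blekherman, Raymond, Singh, and
Thomas~\cite{BRST} found density inequalities with no sum-of-squares
proof. Comparing $|Z|$ with $\alpha$ times a number of edges, and gluing
only where this comparison permits, comes from the work of Shelah and
Spencer~\cite{SS} and Hrushovski~\cite{Hrushovski}. Vertex separators
are also central to the lower bounds for cliques and independent sets in
random graphs in~\cite{BHKKMP,JPRTX}. The new ingredient here is a
comparison with a random hypergraph that has been given extra variance
on purpose.

These theorems construct no graphs, and they do not improve the known
bounds on $\ex(n,K_{s,t})$. Since $c$ in \eqref{eq:bipartite} decreases
rapidly with $D$, they also say nothing about density $1/2$ as
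$t\to\infty$. We do not close the exponential gap for the bipartite
Ramsey number studied in~\cite{Mubayi}.

Section~\ref{sec:ideas} motivates the construction and states the main
technical result, Theorem~\ref{thm:comparison}. Its two estimates are
proved in Sections~\ref{sec:lower} and~\ref{sec:pairs}.
Section~\ref{sec:finish} combines them and derives the results above.

\section{Proof ideas}\label{sec:ideas}

We build an object that behaves like an $\cH$-free $r$-graph in every
calculation of degree $D$. It comes from a genuine random $r$-graph by
declaring that every configuration containing a member of $\cH$ has
probability zero. The task is to show that squares remain nonnegative
after this change.

Throughout, $\cH$ is a family of $\alpha$-inseparable $r$-graphs,
\emph{free} means $\cH$-free, and implicit constants depend only on $r$
until Section~\ref{sec:families}. We write $|F|$ for the number of edges
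of $F$, and $F[U]$ for the set of its edges contained in $U$. Fix
$D\ge1$ and $0<\eta\le1$, and put
\[
 \Delta=2D/\eta\ge2.
\]

\subsection{Replacing a graph by a linear functional}

Let $x_e$ be the indicator of the $r$-set $e\subseteq[n]$, and put
$x_F=\prod_{e\in F}x_e$. Every polynomial has a unique multilinear form
$f=\sum_Ff_Fx_F$, and $x_Fx_{F'}=x_{F\cup F'}$.

For an $(r-1)$-graph $R$ on $[n]$ and $y\notin V(R)$, let
$R*y=\{a\cup\{y\}:a\in R\}$ and
\[
 N_R=\sum_{y\notin V(R)}x_{R*y}.
\]
When $r=2$, this counts the common neighbors of a set of $|R|$ vertices.

\begin{theorem}\label{thm:functional}
There is $K=K(r)$ such that the following holds with
$c=\Delta^{-KD^2}$. For $n\ge r$ and $0<p\le cn^{-\alpha}$, there is a
linear functional $\cL$ on multilinear polynomials such that:
\begin{enumerate}
\item[(i)] $\cL(1)=1$, and $\cL(x_e)=p$ for every $e$;
\item[(ii)] $\cL(h)=0$ whenever $h$ vanishes on all free $r$-graphs;
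\item[(iii)] $\cL(f^2)\ge0$ whenever $\deg f\le D$;
\item[(iv)] if $1\le j=|R|\le D$, $np^j\ge1/c$, and $j$ is less than the
 minimum degree of every member of $\cH$, then
 \[
  (1-\eta)np^j\cL(f^2)\le\cL(N_Rf^2)\le(1+\eta)np^j\cL(f^2)
  \qquad(\deg f\le D).
 \]
\end{enumerate}
\end{theorem}

Applying $\cL$ to \eqref{eq:certificate} gives $B\ge p\binom nr$. By (iv),
this remains true if we add to the right side of \eqref{eq:certificate}
squares multiplied by $N_R-(1-\eta)np^j$ or by $(1+\eta)np^j-N_R$. Thus
it does not help to assume that degrees and common neighborhoods are
nearly regular.

\subsection{What a square can glue}

This subsection and the next are motivation only. Squaring the number
of copies of $P$ through a fixed root $U$ produces pairs of copies glued
along $U$. Some of the pairs also share a further set $Z$. If $Z$
contributes $k$ edges, then at density $p$ the properly glued pairs
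outnumber these degenerate ones by a factor of about $n^{|Z|}p^k$. The
square gives useful information only when this factor is large for
every $Z$.

For $p\le cn^{-\alpha}$ and an $\alpha$-dense set $Z$, the factor is at
most $c$. This suggests that an inseparable $r$-graph can never be
produced by gluing. The difficulty is that a certificate may use signs
to cancel its leading terms, and so detect very small discrepancies.

\subsection{The warm-up: why the binomial random graph fails}

The first attempt is to put $\cL(x_F)=p^{|F|}$ for free $F$ and
$\cL(x_F)=0$ otherwise. Take $\cH=\{K_{t,t}\}$ with $t\ge4$ and
$p=cn^{-1/t}$. Fix a pair $e$, and let $X$ count the copies of $K_{t,t}$
minus an edge in which the missing edge is $e$. Then $\cL(x_eX)=0$, so
the Cauchy--Schwarz inequality would give
\[
 \cL(X)^2=\cL\bigl((1-x_e)X\bigr)^2\le(1-p)\cL(X^2).
\]
Thus $X$ would need relative variance at least $p$. In the binomial
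random graph its relative variance is only of order $1/(np)$.

The discrepancy is small, but the variance is smaller still. The remedy
is to start from a random hypergraph in which every such count, and
every linear combination of such counts, fluctuates by an amount that
does not shrink with $n$.

\subsection{Adding hidden fluctuations}

Put $M=3rD$ and $\gamma=\eta/(4D)$. Give each vertex $v$ an independent
uniform \emph{type} $\tau(v)\in[M]$. Independently, give each subset
$\sigma\subseteq[M]$ a uniform sign $\epsilon_\sigma$. Writing $\tau(e)$
for the set of types on $e$, define
\[
 w_e=1+\gamma\epsilon_{\tau(e)},\qquad w_F=\prod_{e\in F}w_e.
\]
Note that $3/4\le w_e\le5/4$. Assume $p\le1/3$. Given the types and signs,
let $\bG$ contain each $e$ independently with probability $pw_e$. Then
$\E x_F(\bG)=p^{|F|}\E w_F$. Our functional is
\begin{equation}\label{eq:L}
 \cL(x_F)=
 \begin{cases}
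  p^{|F|}\,\E w_F&\text{if $F$ is free},\\
  0&\text{otherwise}.
 \end{cases}
\end{equation}

\subsection{Measuring a polynomial by rooted sums}

Fix a polynomial $f$ of degree at most $D$ and a set $S\subseteq[n]$ with
$|S|\le rD$. The set $S$ is needed only for part (iv) of
Theorem~\ref{thm:functional}. From now on, every \emph{injection} maps a
set containing $S$ into $[n]$ and fixes $S$ pointwise.

Let $P$ be an $r$-graph on $[n]$ with at most $D$ edges. A \emph{root} of
$P$ is a set $U$ with $S\subseteq U\subseteq S\cup V(P)$. For an injection
$u$ of $U$, define
\[
 g_{P,U}(u)=\sum_{\iota}f_{\iota(P)},
\]
where $\iota$ runs over the injections of $S\cup V(P)$ that extend $u$.
Put $\|g_{P,U}\|^2=\sum_ug_{P,U}(u)^2$ and
\begin{equation}\label{eq:Phi}
 \Phi=\max_{P,U}\ p^{2|P|-|P[U]|}\,\|g_{P,U}\|^2.
\end{equation}
The power of $p$ is the one attached to two copies of $P$ glued along
$U$. The hidden fluctuations ensure that none of these quantities can
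be cancelled in the second moment:
\begin{equation}\label{eq:lower}
 \Phi\le\Delta^{O(D^2)}\,\E f(\bG)^2.
\end{equation}

In the other direction, $\Phi$ controls each way in which two monomials
can overlap. For $r$-graphs $P,P'$ on $[n]$ with at most $D$ edges each,
put
\[
 \Gamma(P,P')=p^{|P\cup P'|}\sum_\iota f_{\iota(P)}f_{\iota(P')},
\]
where $\iota$ runs over the injections of $S\cup V(P)\cup V(P')$. Call
the pair \emph{critical} if $P$ and $P'$ are free but $P\cup P'$ is not.
For $c\le1/3$ and $p\le cn^{-\alpha}$, we will show that
\begin{equation}\label{eq:pairs}
 |\Gamma(P,P')|\le
 \begin{cases}
  \Delta^{O(D)}\,\Phi&\text{for every pair},\\
  \Delta^{O(D)}\sqrt c\,\Phi&\text{for a critical pair}.
 \end{cases}
\end{equation}
This is the only step that uses inseparability.

\subsection{The comparison theorem}

An \emph{$S$-kernel} is a real function $k(F,F')$ on pairs of $r$-graphs
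on $[n]$ with at most $D$ edges each, invariant under the permutations of
$[n]$ that fix $S$ pointwise. Write $\|k\|_\infty=\max|k|$ and
\[
 k[f]=\sum_{F,F'}f_Ff_{F'}\,p^{|F\cup F'|}\,k(F,F').
\]

\begin{theorem}[Comparison theorem]\label{thm:comparison}
Let $0<c\le1/3$, $0<p\le cn^{-\alpha}$, $|S|\le rD$, and $\deg f\le D$.
Every $S$-kernel $k$ satisfies
\begin{equation}\label{eq:compare1}
 |k[f]|\le\Delta^{O(D^2)}\,\|k\|_\infty\,\E f(\bG)^2.
\end{equation}
Suppose also that $f_F=0$ unless $F$ is free, and that $k(F,F')=0$
whenever $F\cup F'$ is free. Then
\begin{equation}\label{eq:compare2}
 |k[f]|\le\Delta^{O(D^2)}\sqrt c\,\|k\|_\infty\,\E f(\bG)^2.
\end{equation}
\end{theorem}

The difference $\E f(\bG)^2-\cL(f^2)$ has the form covered by
\eqref{eq:compare2}. For small $c$ it is therefore a small fraction of
$\E f(\bG)^2$, and positivity follows.

\section{The variance estimate: Proof of (\ref{eq:lower})}\label{sec:lower}

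We first show that conditional expectations of the weights $w_Q$ are
linearly independent, with an explicit bound. Two orthogonal
decompositions then isolate the rooted sums. For a random variable $h$,
write $\|h\|_2=(\E h^2)^{1/2}$.

\subsection{Independence of the conditional weights}

Fix $T\subseteq[n]$ with $|T|\le2rD$. In this subsection an $r$-graph may
also use auxiliary vertices outside $[n]$, which receive independent
uniform types. Call $Q,Q'$ \emph{$T$-equivalent} if some bijection
$T\cup V(Q)\to T\cup V(Q')$ fixes $T$ pointwise and maps $Q$ onto $Q'$.
The function
\[
 \mu_Q=\E\bigl[w_Q\mid\epsilon,\ \tau|_T\bigr]
\]
depends only on the class of $Q$. Let $\mathcal Q$ contain one
representative of each class of $r$-graphs with at most $D$ edges. These
can all be placed on one set of $M$ vertices, so
$|\mathcal Q|\le(M^r+1)^D=\Delta^{O(D)}$.

The next lemma is a quantitative form of the usual triangularity
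argument for homomorphism densities; see~\cite[Chapter~5]{Lovasz}.

\begin{lemma}\label{lem:independence}
If $h=\sum_{Q\in\mathcal Q}a_Q\mu_Q$, then
$\max_Q|a_Q|\le\Delta^{O(D^2)}\|h\|_2$.
\end{lemma}

\begin{proof}
Put $v(Q)=|V(Q)\setminus T|$, and define the \emph{rank} of $Q$ to be
$v(Q)+|Q|$. It is at most $(r+1)D$. Fix a one-to-one map $\pi:T\to[M]$.
For each $Q\in\mathcal Q$, extend it to a one-to-one map
$\pi_Q:T\cup V(Q)\to[M]$, which is possible since $M=3rD$. Put
\[
 \chi_Q=\prod_{e\in Q}\epsilon_{\pi_Q(e)},\qquad
 b(Q,Q')=\E\bigl[\chi_Q\mu_{Q'}\mid\tau|_T=\pi\bigr]
        =\E\bigl[\chi_Qw_{Q'}\mid\tau|_T=\pi\bigr].
\]

Fix all the types and expand $w_{Q'}$ as a polynomial in the signs. Its
coefficients are nonnegative and have sum at most $2^D$. Hence the
average of $\chi_Qw_{Q'}$ over the signs lies in $[0,2^D]$, and
$0\le b(Q,Q')\le2^D$.

That average is zero unless every set $\pi_Q(e)$, $e\in Q$, equals
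$\tau(e')$ for some $e'\in Q'$. In this case $|Q'|\ge|Q|$. Moreover, each
of the $v(Q)$ types in $\pi_Q(V(Q)\setminus T)$ occurs on
$V(Q')\setminus T$, so $v(Q')\ge v(Q)$. If both inequalities are
equalities, then $\pi_Q^{-1}\circ\tau$ is a bijection from $T\cup V(Q')$
to $T\cup V(Q)$ that fixes $T$ and maps $Q'$ onto $Q$. Thus, for distinct
$Q,Q'\in\mathcal Q$, we have $b(Q,Q')=0$ unless $Q'$ has larger rank than
$Q$.

The types agree with $\pi_Q$ on $V(Q)\setminus T$ with probability at
least $M^{-rD}$. This gives $b(Q,Q)\ge M^{-rD}\gamma^D$. Finally, by
Cauchy--Schwarz,
\[
 \Bigl|\sum_{Q'}b(Q,Q')a_{Q'}\Bigr|
 =\bigl|\E[\chi_Qh\mid\tau|_T=\pi]\bigr|
 \le M^{|T|/2}\|h\|_2\le M^{rD}\|h\|_2.
\]
Let $A_\ell$ be the largest $|a_Q|$ among representatives of rank at
least $\ell$, or zero if there are none. The preceding estimates yield
\[
 A_\ell\le M^{rD}\gamma^{-D}
   \bigl(M^{rD}\|h\|_2+2^D|\mathcal Q|A_{\ell+1}\bigr)
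 \le\Delta^{O(D)}\bigl(\|h\|_2+A_{\ell+1}\bigr).
\]
Since $A_{(r+1)D+1}=0$, iteration gives $A_0\le\Delta^{O(D^2)}\|h\|_2$.
\end{proof}

\subsection{Two orthogonal decompositions}

Substitute $x_e=pw_e+(x_e-pw_e)$ into $f$ to obtain
\[
 f=\sum_Yf^Y\prod_{e\in Y}(x_e-pw_e),\qquad
 f^Y=\sum_{Q:\,Q\cap Y=\emptyset}f_{Y\cup Q}\,p^{|Q|}w_Q.
\]
Here $Y$ and $Q$ are sets of edges. Given the types and signs, the
variables $x_e(\bG)-pw_e$ are independent, with mean zero and variance
$pw_e(1-pw_e)\ge p/4$. Therefore
\[
 \E f(\bG)^2\ge\sum_Y(p/4)^{|Y|}\|f^Y\|_2^2.
\]
For each $Y$, put $T_Y=S\cup V(Y)$. For $J\subseteq[n]\setminus T_Y$,
define
\[
 f^{Y,J}=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,
   \E\bigl[f^Y\mid\epsilon,\ \tau|_{T_Y\cup I}\bigr].
\]
Lemma~\ref{lem:hoeffding}, applied to the types outside $T_Y$, gives
\begin{equation}\label{eq:parseval}
 \E f(\bG)^2\ge\sum_{Y,J}(p/4)^{|Y|}\|f^{Y,J}\|_2^2.
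\end{equation}

\begin{lemma}\label{lem:component}
Let $T=T_Y\cup J$, and let $Q_0$ be an $r$-graph on $[n]$ with
$Q_0\cap Y=\emptyset$, $|Y\cup Q_0|\le D$, and $J\subseteq V(Q_0)$. Let
$\mathcal O$ be the set of $r$-graphs on $[n]$ that are $T$-equivalent to
$Q_0$. Then
\[
 p^{|Q_0|}\Bigl|\sum_{Q\in\mathcal O}f_{Y\cup Q}\Bigr|
 \le\Delta^{O(D^2)}\|f^{Y,J}\|_2.
\]
\end{lemma}

\begin{proof}
We have $T\subseteq S\cup V(Y\cup Q_0)$, so $|T|\le2rD$. Since
$V(Y)\subseteq T$, every member of $\mathcal O$ is disjoint from $Y$.

By Lemma~\ref{lem:hoeffding}, a term $w_Q$ of $f^Y$ contributes to
$f^{Y,J}$ only if $J\subseteq V(Q)$. For such $Q$ and for $I\subseteq J$,
let $Q^I$ be obtained by replacing the vertices of $J\setminus I$ with new
auxiliary vertices. Then
$\E[w_Q\mid\epsilon,\tau|_{T_Y\cup I}]=\mu_{Q^I}$, and so
\[
 f^{Y,J}=\sum_{\substack{Q\cap Y=\emptyset\\J\subseteq V(Q)}}
   f_{Y\cup Q}\,p^{|Q|}\sum_{I\subseteq J}(-1)^{|J\setminus I|}\mu_{Q^I}.
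\]
If $I\ne J$, then $Q^I$ misses a vertex of $J$ and is not $T$-equivalent
to $Q_0$. After collecting equivalent terms, the coefficient of
$\mu_{Q_0}$ is therefore $p^{|Q_0|}\sum_{Q\in\mathcal O}f_{Y\cup Q}$. Now
apply Lemma~\ref{lem:independence}.
\end{proof}

\subsection{Completing the proof of (\ref{eq:lower})}

Fix $P$ and a root $U$, and put $m=|P[U]|$. For an injection $u$ of $U$,
set
\[
 Y_u=u(P[U]),\qquad J_u=u(U)\setminus\bigl(S\cup V(Y_u)\bigr).
\]
The set $T$ in Lemma~\ref{lem:component} is then $u(U)$. As $\iota$ runs
over the extensions of $u$, the $r$-graph $Q=\iota(P\setminus P[U])$ runs
over one $T$-equivalence class on $[n]$. Each member occurs equally
often, and at most $(rD)!$ times. Every vertex of $J_u$ lies in an edge
of $\iota(P)$ but in no edge of $Y_u$, so $J_u\subseteq V(Q)$. Since
$\iota(P)=Y_u\cup Q$, the lemma gives
\[
 p^{2(|P|-m)}g_{P,U}(u)^2\le\Delta^{O(D^2)}\|f^{Y_u,J_u}\|_2^2.
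\]
The pair $(Y_u,J_u)$ determines $u(U)$, so it arises from at most $(rD)!$
injections $u$. Multiply by $p^m$, sum over $u$, and use
\eqref{eq:parseval}. The result is
\[
 p^{2|P|-m}\|g_{P,U}\|^2\le\Delta^{O(D^2)}\,4^D(rD)!\,\E f(\bG)^2.
\]
Taking the maximum over $P$ and $U$ proves \eqref{eq:lower}.\qed

\section{Overlapping pairs: Proof of (\ref{eq:pairs})}\label{sec:pairs}

The gain for a critical pair comes from moving an $\alpha$-dense set
into the root. We record the cost of this operation, find the set, and
then apply Cauchy--Schwarz.

\subsection{Enlarging a root}

\begin{lemma}\label{lem:enlarge}
Let $U$ be a root of $P$, let $Z\subseteq V(P)$, and let
$Y\subseteq P[U]$. Then
\[
 p^{2|P|-|Y|}\|g_{P,U}\|^2\le n^{|Z|}\,p^{|P[U\cup Z]|-|Y|}\,\Phi.
\]
\end{lemma}

\begin{proof}
The value $g_{P,U}(u)$ is the sum of $g_{P,U\cup Z}(u')$ over the at most
$n^{|Z|}$ extensions $u'$ of $u$ to $U\cup Z$. By Cauchy--Schwarz,
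$\|g_{P,U}\|^2\le n^{|Z|}\|g_{P,U\cup Z}\|^2$. Now use \eqref{eq:Phi} with
the root $U\cup Z$.
\end{proof}

\subsection{Finding a dense set}

\begin{lemma}\label{lem:dense}
Let $P,P'$ be a critical pair, and put $U_0=V(P)\cap V(P')$ and
$Y=P\cap P'$. After possibly exchanging $P$ and $P'$, there is
$Z\subseteq V(P)$ such that
\[
 |P[U_0\cup Z]|-|Y|\ge\max\{1,|Z|/\alpha\}.
\]
\end{lemma}

\begin{proof}
If some edge inside $U_0$ belongs to exactly one of $P,P'$, say to $P$,
take $Z=\emptyset$. We may therefore assume $P[U_0]=P'[U_0]=Y$.

Let $H\subseteq P\cup P'$ be a copy of a member of $\cH$, and put
\[
 A=V(H)\setminus V(P'),\qquad B=V(H)\setminus V(P),\qquad
 C=V(H)\cap U_0.
\]
These sets partition $V(H)$, and no edge meets both $A$ and $B$. If $B$
were empty, every edge of $H\cap P'$ would lie inside $U_0$ and hence
belong to $P$. This would give $H\subseteq P$, although $P$ is free.
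Thus $B$ is nonempty, and likewise $A$ is nonempty.

This separation has an $\alpha$-dense set $Z$, say $Z\subseteq A$. At
least $|Z|/\alpha>0$ edges of $H$ lie inside $C\cup Z$ and meet $Z$. None
of them belongs to $P'$, so all of them belong to
$P[U_0\cup Z]\setminus Y$.
\end{proof}

\subsection{Completing the proof of (\ref{eq:pairs})}

Put $Y=P\cap P'$ and $U=S\cup(V(P)\cap V(P'))$, which is a root of both
$P$ and $P'$. Let $X=V(P)\setminus U$ and $X'=V(P')\setminus U$. An
injection of $U\cup X\cup X'$ is the same as a pair of injections
$\iota$ of $U\cup X$ and $\iota'$ of $U\cup X'$ that agree on $U$ and
satisfy $\iota(X)\cap\iota'(X')=\emptyset$. The indicator of the last
condition is
\[
 \prod_{(a,b)\in X\times X'}\bigl(1-\mathbf 1[\iota(a)=\iota'(b)]\bigr)
 =\sum_{\mathcal M}(-1)^{|\mathcal M|}\,
   \mathbf 1[\iota(a)=\iota'(b)\text{ for all }(a,b)\in\mathcal M].
\]
Since $\iota$ and $\iota'$ are one-to-one, only matchings
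$\mathcal M\subseteq X\times X'$ contribute. There are at most
$(rD+1)^{rD}=\Delta^{O(D)}$ of them.

Fix a matching $\mathcal M$. Let $U_1$ and $U_2$ be obtained from $U$ by
adding its matched vertices in $X$ and in $X'$, respectively, and
identify $U_1$ with $U_2$ by means of $\mathcal M$. Since
$|P\cup P'|=|P|+|P'|-|Y|$, the contribution of $\mathcal M$ to
$\Gamma(P,P')$ is, up to sign,
\[
 p^{|P|+|P'|-|Y|}\sum_ug_{P,U_1}(u)\,g_{P',U_2}(u).
\]
By Cauchy--Schwarz, its absolute value is at most
\begin{equation}\label{eq:CS}
 \Bigl(p^{2|P|-|Y|}\|g_{P,U_1}\|^2\Bigr)^{1/2}
 \Bigl(p^{2|P'|-|Y|}\|g_{P',U_2}\|^2\Bigr)^{1/2}.
\end{equation}
Lemma~\ref{lem:enlarge} with $Z=\emptyset$ bounds each factor by
$\sqrt\Phi$. Summing over $\mathcal M$ proves the first case of
\eqref{eq:pairs}.

Now let the pair be critical, and take $Z$ from Lemma~\ref{lem:dense}.
Since $U_1\supseteq U_0$, the integer $\ell=|P[U_1\cup Z]|-|Y|$ is at
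least $\max\{1,|Z|/\alpha\}$. Hence
\[
 n^{|Z|}p^\ell\le c^\ell n^{|Z|-\alpha\ell}\le c.
\]
By Lemma~\ref{lem:enlarge}, the first factor in \eqref{eq:CS} is at most
$\sqrt{c\,\Phi}$. This holds for every $\mathcal M$ and proves the second
case.\qed

\section{Proof of the comparison theorem and its consequences}
\label{sec:finish}

\subsection{Verifying the comparison}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Divide the pairs $(F,F')$ into orbits under the permutations fixing $S$
pointwise. Each pair, together with $S$, involves at most $3rD$ vertices,
so there are $\Delta^{O(D)}$ orbits. The orbit of $(P,P')$ contributes
$k(P,P')\Gamma(P,P')/a$ to $k[f]$, where $a\ge1$ is the number of
injections that produce any given pair in the orbit. The first case of
\eqref{eq:pairs}, followed by \eqref{eq:lower}, gives
\eqref{eq:compare1}. Under the additional hypotheses only critical
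pairs contribute, and the second case gives \eqref{eq:compare2}.
\end{proof}

\subsection{Deducing positivity}

\begin{proof}[Proof of Theorem~\ref{thm:functional}]
Define $\cL$ by \eqref{eq:L}. The empty $r$-graph and a single edge are
free, and $\E w_e=1$. This proves (i). Part (ii) follows from
Lemma~\ref{lem:vanish}.

Let $\deg f\le D$. Any $r$-graph containing a nonfree one is nonfree.
Deleting the nonfree monomials from $f$ therefore changes neither
$\cL(f^2)$ nor $\cL(N_Rf^2)$, and we may assume that $f$ has none. Put
$V=\E f(\bG)^2$. We have $V-\cL(f^2)=k_0[f]$, where
\[
 k_0(F,F')=\mathbf 1[F\cup F'\text{ is not free}]\ \E w_{F\cup F'}.
\]
Since $\|k_0\|_\infty\le4^D$, inequality \eqref{eq:compare2} with
$S=\emptyset$ gives
\begin{equation}\label{eq:close}
 |\cL(f^2)-V|\le\Delta^{O(D^2)}\sqrt c\,V\le\eta V/10.
\end{equation}
The last step holds when $K$ is large in terms of $r$, because
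$1/\eta\le\Delta$. This proves (iii).

For (iv), take $S=V(R)$. The random variable
\[
 \omega=\E\bigl[w_{R*y}\mid\epsilon,\ \tau|_S\bigr]
\]
is the same for all $y\notin S$. It lies between $(1-\gamma)^D$ and
$(1+\gamma)^D$, so $|\omega-1|\le\eta/2$.

Let $G=F\cup F'$, where $F$ and $F'$ have at most $D$ edges. If
$y\notin S\cup V(G)$, then $y$ has degree $j$ in $G\cup(R*y)$ and cannot
belong to a copy of a member of $\cH$. Averaging over its type gives
\[
 \cL(x_Gx_{R*y})=p^{|G|+j}\,\mathbf 1[G\text{ is free}]\ \E[\omega w_G].
\]
All but at most $3rD$ vertices $y$ are of this kind. For every other
$y\notin S$, we have $0\le\cL(x_Gx_{R*y})\le8^Dp^{|G|}$. Consequently,
\[
 \frac{\cL(N_Rx_G)}{np^j}
 =p^{|G|}\Bigl(\E[\omega w_G]-k_1(F,F')+k_2(F,F')\Bigr),
\]
where $k_1(F,F')=\mathbf 1[G\text{ is not free}]\,\E[\omega w_G]$ and
$k_2$ are $S$-kernels satisfying
\[
 \|k_1\|_\infty\le8^D,\qquad
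 \|k_2\|_\infty\le\frac{6rD\,8^D}{np^j}\le\Delta^{O(D)}c.
\]
Multiply by $f_Ff_{F'}$ and sum. Apply \eqref{eq:compare2} to $k_1$ and
\eqref{eq:compare1} to $k_2$. For $K$ large enough, we obtain
\[
 \Bigl|\frac{\cL(N_Rf^2)}{np^j}-\E\bigl[\omega f(\bG)^2\bigr]\Bigr|
 \le\eta V/5.
\]
Also $|\E[\omega f(\bG)^2]-V|\le\eta V/2$. Together with
\eqref{eq:close}, these bounds give
\[
 \Bigl|\frac{\cL(N_Rf^2)}{np^j}-\cL(f^2)\Bigr|
 \le\frac45\,\eta V\le\eta\,\cL(f^2),
\]
which is (iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Use Theorem~\ref{thm:functional} with $\eta=1$ and $p=cn^{-\alpha}$. The
difference of the two sides of \eqref{eq:certificate} vanishes on all
free $r$-graphs. Parts (i)--(iii) therefore give
\[
 B-p\binom nr=\sum_i\cL(f_i^2)\ge0.
\]
Since $\binom nr\ge(n/r)^r$, the theorem follows after increasing $K$.
\end{proof}

\subsection{Substitution of the classical families}\label{sec:families}

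\begin{proof}[Proof of Corollary~\ref{cor:families}]
In each case we fix a separation $(A,C,B)$ and find an $\alpha$-dense set
with $\alpha=r-\beta$.

(a) Two vertices in different parts lie in a common edge, so $A\cup B$ is
contained in one part. Any $a\in A$ then lies in at least
$s_1\cdots s_{r-1}$ edges inside $C\cup\{a\}$.

(b) Here $1/\alpha=k/(k-1)$. Take maximal arcs $Z\subseteq A$ and
$Z'\subseteq B$ of the cycle. Their outer neighbors lie in $C$, and they
meet disjoint sets of $|Z|+1$ and $|Z'|+1$ edges. We may assume
$|Z|+1\le k$, which gives $|Z|+1\ge|Z|k/(k-1)$.

(c) Here $1/\alpha=5/2$. A vertex of $A\cup B$ with all three neighbors in
$C$ is a dense set. Otherwise each of $A$ and $B$ contains an edge. The
only vertices at distance at least two from an edge of the cube are the
ends of the opposite edge. Hence $A$ and $B$ are opposite edges, and
$Z=A$ meets five edges.

(d) Here $1/\alpha=(2t-3)/(t-1)<2$. If $A$ or $B$ contains no branch
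vertex, it contains a subdivision vertex with both neighbors in $C$,
and this vertex is a dense set. Otherwise, assume that $B$ has at least
as many branch vertices as $A$, and choose a branch vertex $x\in A$. The
subdivision vertices joining $x$ to branch vertices in $B$ lie in $C$.
If $x$ has two neighbors in $C$, take $Z=\{x\}$. If not, each of $A$ and
$B$ has exactly one branch vertex, and the other $t-2$ neighbors of $x$
lie in $A$. Together with $x$, they form a set of $t-1$ vertices meeting
$2t-3$ edges, all inside $C\cup Z$.

(e) Here $1/\alpha=s$. If one of $A,B$ contains no point, it contains an
$s$-set whose $s$ neighbors all lie in $C$. Otherwise choose points
$x\in A$ and $x'\in B$. Their $\binom s{s-2}\ge s$ common neighbors lie in
$C$, so $\{x\}$ is dense.
\end{proof}

To prove \eqref{eq:bipartite}, divide $[2N]$ into two classes of size $N$.
A certificate for $K_{t,t}$-free bipartite graphs on these classes is an
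identity in the variables of the crossing pairs. It holds for every
$K_{t,t}$-free graph on $[2N]$, because the crossing edges of such a
graph are again $K_{t,t}$-free. Applying $\cL$ with $p=c(2N)^{-1/t}$ shows
that the certified bound is at least $pN^2$. It can be less than
$\rho N^2$ only if \eqref{eq:bipartite} holds.

\subsection{A certificate for the classical bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The proof of case (a) shows that $K_{s,t}$ is $(1/s)$-inseparable, so the
lower bound is a case of Theorem~\ref{thm:general}. It remains to write
the argument of~\cite{KST} as a certificate.

Put $a=n^{1-1/s}$. For a vertex $y$ of degree $d$, let
$z_j=d(d-1)\cdots(d-j+1)/a^j$, with $z_0=1$. Each $z_j$ is a nonnegative
combination of monomials $x_F=x_F^2$ of degree $j$. Hence
\[
 E_j=z_j\Bigl(\frac{d-j-a}{a}\Bigr)^2
    =z_{j+2}-\Bigl(2-\frac1a\Bigr)z_{j+1}+z_j
\]
is a sum of squares of polynomials of degree at most $j+1$. Define
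$\lambda_0=0$, $\lambda_1=1$, and
$\lambda_{i+1}=(2-1/a)\lambda_i-\lambda_{i-1}$. Then $\lambda_i\to i$ as
$n\to\infty$. For large $n$, it follows that
\begin{equation}\label{eq:convexity}
 \sum_{j=0}^{s-2}\lambda_{s-1-j}E_j=z_s-\lambda_sz_1+\lambda_{s-1}
\end{equation}
is a sum of squares.

For an $s$-set $X$, let $d(X)$ be its number of common neighbors. On
$K_{s,t}$-free graphs, $d(X)\in\{0,\dots,t-1\}$. By interpolation,
$t-1-d(X)$ agrees on these graphs with the square of a polynomial of
degree at most $s(t-1)$. Also $\sum_yz_s=s!\,a^{-s}\sum_Xd(X)$. Sum
\eqref{eq:convexity} over $y$ and add $s!\,a^{-s}\sum_X(t-1-d(X))$. This
shows that
\[
 (t-1)\,s!\binom ns a^{-s}+\lambda_{s-1}n-\frac{2\lambda_s}{a}\,e(G)
\]
is a sum of squares on $K_{s,t}$-free graphs. Since
$s!\binom nsa^{-s}\le n$, for $D\ge s(t-1)$ we conclude that
\[
 \ex_D(n,K_{s,t})\le\Bigl(\frac{s+t-2}{2s}+o(1)\Bigr)n^{2-1/s}.\qedhere
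\]
\end{proof}

\appendix
\section{Standard facts}

\begin{lemma}\label{lem:vanish}
If $h=\sum_Fh_Fx_F$ vanishes on every free $r$-graph on $[n]$, then
$h_F=0$ for every free $F$.
\end{lemma}

\begin{proof}
For free $F$ we have $0=h(F)=\sum_{F'\subseteq F}h_{F'}$, and every
$F'\subseteq F$ is free. Use induction on $|F|$.
\end{proof}

\begin{lemma}[Hoeffding decomposition]\label{lem:hoeffding}
Let $\zeta$ and $\tau_v$, $v\in V$, be finitely many independent random
variables. For a square-integrable function $h$ of them and for
$J\subseteq V$, put
\[
 \Pi_Jh=\sum_{I\subseteq J}(-1)^{|J\setminus I|}\,
   \E[h\mid\zeta,(\tau_v)_{v\in I}].
\]
Then $\|h\|_2^2=\sum_J\|\Pi_Jh\|_2^2$. If $h$ does not depend on $\tau_v$
for some $v\in J$, then $\Pi_Jh=0$.
\end{lemma}

\begin{proof}
Let $E_v$ denote averaging over $\tau_v$. These operators are commuting
orthogonal projections, and
$\Pi_J=\prod_{v\in J}(1-E_v)\prod_{v\notin J}E_v$. The $\Pi_J$ are
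therefore mutually orthogonal projections whose sum is the identity.
If $h$ does not depend on $\tau_v$, then $(1-E_v)h=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHL} N. Alon, S. Hoory, and N. Linial, The Moore bound for
irregular graphs, \emph{Graphs Combin.} 18 (2002).
\bibitem{ARS} N. Alon, L. R\'onyai, and T. Szab\'o, Norm-graphs:
variations and applications, \emph{J. Combin. Theory Ser. B} 76 (1999).
\bibitem{BHKKMP} B. Barak, S. Hopkins, J. Kelner, P. Kothari, A. Moitra,
and A. Potechin, A nearly tight sum-of-squares lower bound for the
planted clique problem, \emph{SIAM J. Comput.} 48 (2019).
\bibitem{BRST} G. Blekherman, A. Raymond, M. Singh, and R. Thomas, Simple
graph density inequalities with no sum of squares proofs,
\emph{Combinatorica} 40 (2020).
\bibitem{BK} T. Bohman and P. Keevash, The early evolution of the
$H$-free process, \emph{Invent. Math.} 181 (2010).
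\bibitem{Bukh} B. Bukh, Extremal graphs without exponentially small
bicliques, \emph{Duke Math. J.} 173 (2024).
\bibitem{CL} D. Conlon and J. Lee, On the extremal number of
subdivisions, \emph{Int. Math. Res. Not.} (2021).
\bibitem{Erdos} P. Erd\H{o}s, On extremal problems of graphs and
generalized graphs, \emph{Israel J. Math.} 2 (1964).
\bibitem{ES} P. Erd\H{o}s and M. Simonovits, Some extremal problems in
graph theory, in \emph{Combinatorial Theory and its Applications I},
North-Holland, 1970.
\bibitem{FS} Z. F\"uredi and M. Simonovits, The history of degenerate
(bipartite) extremal graph problems, in \emph{Erd\H{o}s Centennial},
Springer, 2013.
\bibitem{GPT} J. Gouveia, P. Parrilo, and R. Thomas, Theta bodies for
polynomial ideals, \emph{SIAM J. Optim.} 20 (2010).
\bibitem{Hrushovski} E. Hrushovski, A new strongly minimal set,
\emph{Ann. Pure Appl. Logic} 62 (1993).
\bibitem{Janzer} O. Janzer, Improved bounds for the extremal number of
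subdivisions, \emph{Electron. J. Combin.} 26 (2019).
\bibitem{JPRTX} C. Jones, A. Potechin, G. Rajendran, M. Tulsiani, and
J. Xu, Sum-of-squares lower bounds for sparse independent set,
\emph{FOCS} 2021.
\bibitem{KRS} J. Koll\'ar, L. R\'onyai, and T. Szab\'o, Norm-graphs and
bipartite Tur\'an numbers, \emph{Combinatorica} 16 (1996).
\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of
K. Zarankiewicz, \emph{Colloq. Math.} 3 (1954).
\bibitem{Lasserre} J. B. Lasserre, Global optimization with polynomials
and the problem of moments, \emph{SIAM J. Optim.} 11 (2001).
\bibitem{Lovasz} L. Lov\'asz, \emph{Large Networks and Graph Limits},
American Mathematical Society, 2012.
\bibitem{Mubayi02} D. Mubayi, Some exact results and new asymptotics for
hypergraph Tur\'an numbers, \emph{Combin. Probab. Comput.} 11 (2002).
\bibitem{Mubayi} D. Mubayi, Sharper Zarankiewicz and diagonal bipartite
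Ramsey bounds, arXiv:2609.32937.
\bibitem{Person} Y. Person, Another proof that the two color bipartite
Ramsey number is $O(2^t)$, arXiv:2609.40288.
\bibitem{Potechin} A. Potechin, Sum of squares lower bounds from symmetry
and a good story, \emph{ITCS} 2019.
\bibitem{RST} A. Raymond, M. Singh, and R. Thomas, Symmetry in Tur\'an
sums of squares polynomials from flag algebras, \emph{Algebr. Comb.} 1
(2018).
\bibitem{Razborov} A. Razborov, Flag algebras, \emph{J. Symbolic Logic}
72 (2007).
\bibitem{SS} S. Shelah and J. Spencer, Zero-one laws for sparse random
graphs, \emph{J. Amer. Math. Soc.} 1 (1988).
\bibitem{ST} B. Sudakov and I. Tomon, Tur\'an number of bipartite graphs
with no $K_{t,t}$, \emph{Proc. Amer. Math. Soc.} 148 (2020).
\end{thebibliography}

\end{document}
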